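# A short proof of Dykema's theorem on non-tracial free products of finite dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema proved that a free product of finite dimensional von Neumann algebras, with respect to faithful states that are not both traces, is the direct sum of an explicit finite dimensional algebra and a type III factor on which the free product state has centralizer $L(F_\infty)$. We give a short proof. The discrete core is built from an atomic algebra by freely adjoining partial isometries. Cutting these shows that its diffuse summand is unchanged when further ones are adjoined, and a symmetry argument shows that only one factor arises in this way.

## Introduction.

Free products of finite dimensional algebras are among the basic examples in Voiculescu's free probability theory. For traces they were determined by Dykema [1993(b)]. For other states, Rădulescu [1995] found the core of $L(\mathbb Z)*M_2(\mathbb C)$, and Barnett [1995] and Dykema [1994] gave criteria for factoriality. The general case is the main theorem of Dykema [1997], which we reprove here.

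**Theorem 1.** *Let*
$$(\mathcal M,\phi)=(A_1,\phi_1)*(A_2,\phi_2),$$
*where $A_1,A_2\ne\mathbb C$ are finite dimensional and $\phi_1,\phi_2$ are faithful states, not both traces. Let $\Gamma\subseteq\mathbb R_+^*$ be the group generated by the point spectra of $\Delta_{\phi_1}$ and $\Delta_{\phi_2}$. Then*
$$\mathcal M=\mathcal M_0\oplus D,$$
*where $D$ is the finite dimensional algebra (possibly zero) described below and $\mathcal M_0$ is a type III factor. The functional $\phi_0=\phi|_{\mathcal M_0}$ is almost periodic, its centralizer is isomorphic to $L(F_\infty)$, and the point spectrum of $\Delta_{\phi_0}$ is $\Gamma$. The factor $\mathcal M_0$ is of type $\mathrm{III}_\lambda$ if $\Gamma=\lambda^{\mathbb Z}$ with $0<\lambda<1$, and of type $\mathrm{III}_1$ otherwise.*

To describe $D$, fix in each simple summand of $A_1$ and $A_2$ matrix units $(e_{ij})$ with $\phi(e_{ij})=\delta_{ij}\beta_i$. A *pair* consists of one simple summand of $A_1$ and one of $A_2$, at least one of them one dimensional. Write these summands as $\mathbb Cp$ and $M_m(\mathbb C)$. With $\alpha=\phi(p)$, and with the matrix units and weights of $M_m(\mathbb C)$, set
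$$\theta=1-(1-\alpha)\sum_{i=1}^m\frac1{\beta_i},\qquad f=\bigwedge_{i=1}^m e_{1i}(p\wedge e_{ii})e_{i1}.\tag{1}$$
Each pair with $\theta>0$ contributes a copy of $M_m(\mathbb C)$ with matrix units $e_{i1}fe_{1j}$ and weights $\theta\beta_1,\dots,\theta\beta_m$. The algebra $D$ is the direct sum of these contributions. For example,
$$\Big(\underset{1/8}{\mathbb C}\oplus\underset{7/8}{\mathbb C}\Big)*\underset{3/4,\;1/4}{M_2(\mathbb C)}=\mathcal M_0\oplus\underset{1/4,\;1/12}{M_2(\mathbb C)},$$
with $\mathcal M_0$ of type $\mathrm{III}_{1/3}$.

We know of three earlier proofs. Dykema's is a series of inductions on $\Gamma$ and on the algebras, with many cases and with standard embeddings tracked throughout. Hartglass and Nelson [2021] prove the stronger statement that $\mathcal M_0$ is a free Araki–Woods factor, building on Shlyakhtenko [1997], Houdayer [2007] and their own computation of free graph algebras.

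The most economical earlier proof, and the closest to ours, is that of Ueda [2016], who writes the discrete core as an amalgamated free product over $\ell^\infty(\Gamma)$. It has three main ingredients:

- the general theorems of Ueda [2011(a), 2011(b)], for the decomposition of $\mathcal M$ and the factoriality of the centralizer;
- the structure theorem of Redelmeier [2012] for semifinite amalgamated free products, of which Ueda gives a streamlined proof;
- the Dykema–Rădulescu dichotomy for free group factors.

Garcia Guinto et al. [2026] give a new approach to the factoriality of the centralizer, still relying on Ueda [2011(a)]. The isomorphism of the free group factors announced in OpenAI [2026] would replace only the last ingredient. We also work in the core, but use none of these results.

Our proof is modelled on the isomorphism $F_\infty*\mathbb Z\cong F_\infty$. Call a partial isometry adjoined freely to an algebra a free *arrow*. Any piece cut from a free arrow is free over what remains (Lemma 1.3). Because $\Gamma$ is unbounded, the core has free arrows of arbitrarily large trace, so we can cut off infinitely many pieces of each prescribed size. Its diffuse summand therefore absorbs further arrows (Proposition 2.2). Two absorbing factors built from atomic algebras have a common extension by arrows, and so are isomorphic (Proposition 2.3). One of them is visibly $L(F_\infty)\otimes B(\ell^2)$.

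Besides the construction of amalgamated free products (see Ueda [1999]), we quote the following. Here $F_1=\mathbb Z$ and $t_+=\max(t,0)$.

**(A)** (Dykema [1993(b)], Theorems 1.1 and 2.3.) Let $(P,\phi)=C_1*C_2$, where $C_1,C_2\neq\mathbb C$ are finite dimensional *abelian* algebras with faithful states. Then
$$P=Py\oplus\bigoplus_{p,q}\mathbb C(p\wedge q),\qquad\phi(p\wedge q)=(\phi(p)+\phi(q)-1)_+,$$
where $y$ is a nonzero central projection and $p,q$ run over the minimal projections of $C_1,C_2$. If $\dim C_1=\dim C_2=2$, then $Py\cong L(\mathbb Z)\otimes M_2(\mathbb C)$ and each $py$ and $qy$ has rank one almost everywhere. Otherwise $Py\cong L(F_s)$ for some $1<s<\infty$.

**(B)** (Dykema [1993(b)], Proposition 2.4.) If $C$ is finite dimensional abelian with weights $a_i$, and $k\ge1$ is an integer, then $C*L(F_k)\cong L(F_s)$ with $s=k+1-\sum a_i^2$. Thus every $L(F_s)$ with $1<s<\infty$ has this form.

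**(C)** (Dykema [1993(a)].) With respect to traces, $M_n(\mathbb C)*L(\mathbb Z)\cong L(F_{n^2})\otimes M_n(\mathbb C)$.

**(D)** (Barnett [1995], Dykema [1994].) The state $\phi$ is faithful, and its modular group restricts to that of $\phi_\iota$ on $A_\iota$.

**(E)** (Connes [1973], Corollary 3.2.7.) If the centralizer of a faithful normal state on a factor is a factor, then Connes' invariant $S$ is the spectrum of the modular operator.

Several ideas are borrowed. The core comes from Connes [1974] and Ueda [2016], and arrow extensions are a form of the HNN extensions of Ueda [2005]. Treating matrix units as free partial isometries, and the computation of the weights in (1), follow Dykema [1993(b), §3] and [1997, Lemma 5.4]. Lemma 1.4 is the usual mixing argument, going back to Popa [1983]. Absorption of $L(F_\infty)$ appears in Shlyakhtenko [1997], Dykema and Rădulescu [2000] and Houdayer [2007]. Proposition 2.3 is in the spirit of the decomposition method of Pełczyński [1960]. To our knowledge, the combination of cutting and uniqueness in §2 is new. We do not treat the extensions of Theorem 1 to infinite dimensional algebras and to more than two algebras.

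**Contents:**
§1. Free arrows.
§2. Absorbing factors.
§3. Free products of finite dimensional algebras.
§4. Questions.

## 1. Free arrows.

In §1 and §2, an *algebra* is a von Neumann algebra with separable predual and a specified normal, faithful, semifinite trace $\tau$. The trace is semifinite on all subalgebras considered, and isomorphisms preserve it. Freeness in a finite corner refers to the normalized trace. All families are countable.

**Definition 1.1.** Let $Q\subseteq X$ be algebras. An *arrow* over $Q$ is a nonzero partial isometry $v\in X$ whose *ends* $s_v=v^*v$ and $r_v=vv^*$ lie in $Q$ and have finite trace. It is a *loop at $e$* if $s_v=r_v=e$.

Given a family $V$ of arrows, the symbols $v$ and $v^*$ ($v\in V$) are called *letters*. A word
$$x_0w_1x_1\cdots w_nx_n\qquad(n\ge1),$$
with letters $w_k$ and coefficients $x_k\in Q$, is *reduced* if $\tau(w_k^*w_kx_k)=0$ whenever $w_{k+1}$ is the letter $w_k^*$. We call $V$ *free over $Q$* if every reduced word has trace zero. In that case we write $Q\langle V\rangle$ for $W^*(Q\cup V)$ and call it an *arrow extension* of $Q$.

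For a letter $w$ and $x\in Q$ we have
$$wxw^*=w(x-\kappa w^*w)w^*+\kappa\,ww^*,\qquad\kappa=\tau(w^*wx)/\tau(w^*w).\tag{2}$$
Repeated use of (2) writes any word as an element of $Q$ plus a sum of reduced words. So $Q$ and the reduced words span a weakly dense $*$-subalgebra of $Q\langle V\rangle$. Multiplying a reduced word by an element of $Q$ leaves it reduced. Hence the trace preserving expectation $E_Q$ kills the reduced words, and they span a dense subspace of $L^2(Q\langle V\rangle)\ominus L^2(Q)$.

The number $\kappa$ is normal in $x$, and the trace of a word is normal in each coefficient. It therefore suffices to test freeness with coefficients from a weakly dense $*$-subalgebra of $Q$ containing the ends.

**Lemma 1.2.**

(i) *Let $V,W$ be families of arrows over $Q$. Then $V\sqcup W$ is free over $Q$ if and only if $V$ is free over $Q$ and $W$ is free over $Q\langle V\rangle$.*

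(ii) *Let $V$ be free over $Q$, and let $a_v,b_v\in Q$ satisfy $a_v^*a_v=r_v$ and $b_vb_v^*=s_v$. Then $(a_vvb_v)_{v\in V}$ is free over $Q$ and generates the same extension.*

(iii) *Let $X=Q\langle V\rangle$. For $v\in V$, the algebras $r_vQr_v$ and $vQv^*$ are free in $r_vXr_v$. If $V$ consists of $k$ loops at $e$, then $eXe=eQe*L(F_k)$.*

(iv) *The extension $Q\langle V\rangle$ is determined by $Q$ and the ends, up to an isomorphism fixing $Q$ and matching the arrows. It exists for any prescribed ends, provided that the two ends of each arrow have the same finite trace and are equal or orthogonal.*

*Proof.* (i) Suppose $V\sqcup W$ is free over $Q$. To test $W$ over $Q\langle V\rangle$, we may take each coefficient to be an element of $Q$ or a reduced word in $V$. A coefficient $x$ of the second kind automatically satisfies $\tau(ex)=0$ for every end $e$. The words to be tested are then reduced words in $V\sqcup W$ over $Q$. Conversely, a reduced word in $V\sqcup W$ is either a reduced word in $V$ or, after grouping, a reduced word in $W$ over $Q\langle V\rangle$.

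(ii) Since $\tau$ is a trace, a reduced word in the new arrows becomes a reduced word in the old ones when the $a_v,b_v$ and their adjoints are merged with the coefficients. Also $v=a_v^*(a_vvb_v)b_v^*$.

(iii) In both statements, an alternating product of centered elements, not lying in $Q$, is a reduced word. In the second we use centered elements of $eQe$ and nontrivial reduced group words in $V$. These generate $eXe$, because $v=eve$ for all $v\in V$.

(iv) By (2), the expectation onto $Q$ of any word depends only on $Q$ and the ends. So matching the arrows defines a unitary between the $L^2$ spaces, and this unitary implements the isomorphism.

For existence, it suffices to adjoin one arrow $v$; then iterate using (i) and take the inductive limit. Choose an atomic abelian subalgebra $B\subseteq Q$ whose atoms have finite trace and include the prescribed ends $s,r$. Let $B'$ be $L(\mathbb Z)s\oplus B(1-s)$ if $s=r$, and $M_2(\mathbb C)\oplus B(1-s-r)$ if $s\perp r$. Let $v\in B'$ be the Haar generator or the off-diagonal matrix unit, respectively. Form $Q*_BB'$ with the trace $\tau\circ E_B$. In a reduced word, compress each interior coefficient by the adjacent ends. It then lies in $\ker E_B$, apart from a scalar term that can occur only between two equal letters of a loop. So the word is a linear combination of alternating products from $Q\ominus B$ and $B'\ominus B$, and has trace zero. ∎

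The next lemma is the key step.

**Lemma 1.3.** *Let $X=Q\langle V\rangle$. For each $v\in V$ let $p_v\le s_v$ be a projection in $Q$, and put*
$$X'=W^*\big(Q\cup\{v(1-p_v)\mid v\in V\}\big).$$
*Then the nonzero $vp_v$ form a free family of arrows over $X'$, and $X=X'\langle vp_v\rangle$.*

*Proof.* The ends of $vp_v$ are $p_v$ and $r_v-v(1-p_v)v^*$, which lie in $X'$. Generation is clear.

Adjoin to $X$ a free family $U$ of loops $u_v$ at the nonzero $p_v$, and put $u_v=0$ when $p_v=0$. By Lemma 1.2(i), $V$ is free over $Q\langle U\rangle$. By Lemma 1.2(ii), so is the family
$$v'=v(u_v+s_v-p_v)\qquad(v\in V).$$
In particular this family is free over $Q$, and it has the same ends as $V$. Hence there is an isomorphism $\pi:X\to Q\langle v'\rangle$ that fixes $Q$ and sends each $v$ to $v'$. It fixes each $v(1-p_v)$, so it fixes $X'$ pointwise, and it sends $vp_v$ to $(vp_v)u_v$.

By Lemma 1.2(ii), applied to $U$ over $X$, the nonzero $(vp_v)u_v$ are free over $X$. They are therefore free over $X'$. Now apply $\pi^{-1}$. ∎

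**Lemma 1.4.** *Let $X=Q\langle V\rangle$, and let $z$ be a central projection of $Q$ with $Qz$ diffuse. If $x\in X$ commutes with $Q$, then $xz\in Q$.*

*Proof.* Let $e\le z$ be a nonzero projection of finite trace in $Q$, and choose unitaries $u_n$ of $eQe$ tending weakly to $0$. Let $a=x_0w\cdots$ and $b=y_0w'\cdots$ be reduced words. If $w\ne w'$, then $a^*u_nbu_n^*$ is reduced and has trace zero. If $w=w'$, apply (2) to $w^*(x_0^*u_ny_0)w$. This shows that $\tau(a^*u_nbu_n^*)$ is a bounded multiple of $\tau(ww^*x_0^*u_ny_0)$, which tends to $0$.

Thus $u_n\xi u_n^*\to0$ weakly for every $\xi\in L^2(X)\ominus L^2(Q)$. The vector $\xi=(x-E_Q(x))e$ lies in this space and satisfies $u_n\xi u_n^*=\xi$, so it is zero. Hence $xe\in Q$. Let $e$ increase to $z$. ∎

## 2. Absorbing factors.

**Definition 2.1.** A $\mathrm{II}_\infty$ factor $N$ is *absorbing* if every arrow extension of $N$ is isomorphic to $N$. An algebra is *elementary* if it is obtained from an atomic algebra by finitely many successive arrow extensions.

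**Proposition 2.2.** *Let $X=Q\langle V\rangle$. Let $(z_\gamma)_{\gamma\in G}$ be nonzero, orthogonal, central projections of $Q$ with sum $z$, and suppose $Qz$ is diffuse. Suppose $V$ is the edge set of a directed graph on $G$ such that*

(a) *if $v$ goes from $\delta$ to $\gamma$, then the central supports in $Q$ of $zs_v$ and $zr_v$ are $z_\delta$ and $z_\gamma$, respectively;*

(b) *the underlying graph is connected, and every vertex has an incoming edge;*

(c) *the numbers $m(v)=\min\{\tau(zs_v),\tau(zr_v)\}$ are unbounded.*

*Let $c$ be the central support of $z$ in $X$. Then $Xc$ is an absorbing factor.*

*Proof.* Take any projections $p_v\le zs_v$ in $Q$ with $\tau(p_v)<m(v)$. Let $X'$ be as in Lemma 1.3, and let $c'$ be the central support of $z$ in $X'$.

**Claim 2.2a.** *$X'c'$ is a $\mathrm{II}_\infty$ factor.*

Let $d$ be a central projection of $X'$. By Lemma 1.4, $dz$ is a central projection of $Q$. Let $v$ go from $\delta$ to $\gamma$, and put $g=zs_v-p_v$. Then $g\neq0$ and $vg\in X'$.

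Suppose $dg\ne0$. Then $v(dg)v^*=d(vg)(vg)^*$ is a nonzero projection of $vQv^*$ lying under $d$. It is orthogonal to the projection $(1-d)zr_v\in r_vQr_v$, and the two are free by Lemma 1.2(iii). Hence $(1-d)zr_v=0$, and (a) gives $z_\gamma\le d$. The same argument applies to $1-d$, so
$$dg\ne0\ \Rightarrow\ z_\gamma\le d,\qquad\qquad(1-d)g\ne0\ \Rightarrow\ z_\gamma\le1-d.$$
Every vertex has an incoming edge, so every $z_\gamma$ lies under $d$ or under $1-d$. Since $0\ne g\le z_\delta$, adjacent vertices lie on the same side. By connectedness, $dz=0$ or $dz=z$, so $X'c'$ is a factor. It contains the diffuse algebra $Qz$, which has infinite trace by (c). This proves the claim.

**Claim 2.2b.** *The ends of each $vp_v$ lie under $c'$, and $c'=c$.*

We have $p_v\le z\le c'$. The other end, $q=vp_vv^*$, is free from $r_v-zr_v$ in $r_vXr_v$, and $\tau(q)<\tau(zr_v)$. The formula for two free projections in (A) gives $q\wedge(r_v-zr_v)=0$. The projection $q(1-c')$ lies under this meet, so $q\le c'$.

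Thus $c'$ commutes with every $vp_v$, and is central in $X$. Therefore $c\le c'$. The reverse inequality holds because $X'\subseteq X$. This proves the claim.

Taking all $p_v=0$ shows that $N=Xc$ is a $\mathrm{II}_\infty$ factor. Now let $N\langle W\rangle$ be an arrow extension. By (c) there are disjoint infinite sets $V_w\subseteq V$, for $w\in W$, such that $m(v)>\tau(s_w)$ for all $v\in V_w$. Since $Qz$ is diffuse, we can choose $p_v$ of trace $\tau(s_w)$ for $v\in V_w$. Put $p_v=0$ for all other $v$. By Lemma 1.3 and the claims, $N$ is the extension of the factor $N'=X'c$ by the arrows $vp_v$.

For each $w$, fix a projection $e_w\in N'$ of trace $\tau(s_w)$. Since $N'$ is a factor, Lemma 1.2(ii) lets us replace each $vp_v$ with $v\in V_w$ by a loop at $e_w$. Since $N$ is a factor, we can likewise replace $w$ by a loop at $e_w$.

So $N$ is obtained from $N'$ by adjoining countably infinitely many loops at $e_w$ for each $w$. By Lemma 1.2(i), $N\langle W\rangle$ is obtained from $N'$ by adjoining these and one more for each $w$. The two extensions are isomorphic by Lemma 1.2(iv). ∎

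**Proposition 2.3.** *For $i=1,2$ let $X_i=N_i\oplus K_i$ be elementary, with $N_i$ absorbing and $K_i$ atomic or zero. Then $N_1\cong N_2$.*

*Proof.* Let $X_i$ be built from the atomic algebra $B_i$. We adjoin two families of arrows to $X_1\oplus X_2$. Choose a minimal projection $k_j$ in each factor summand of $K_1\oplus B_2$, and let $W_1$ consist of one arrow $w_j$ from each $k_j$ to a projection of the same trace in $N_1$. Define $W_2$ in the same way, from $K_2\oplus B_1$ to $N_2$. Put
$$Y=(X_1\oplus X_2)\langle W_1\sqcup W_2\rangle.$$
By symmetry, it suffices to prove that $Y\cong N_1$.

First consider $Y_0=(X_1\oplus B_2)\langle W_1\rangle$. The unit $e$ of $N_1$ has central support $1$ in $Y_0$. The corner $eY_0e$ is generated by $N_1$ and the elements $w_jxw_l^*$ with $x\in K_1\oplus B_2$. Such an element is zero if $j\ne l$, and is a multiple of $w_jw_j^*\in N_1$ if $j=l$. So $eY_0e=N_1$. Hence $Y_0$ is a factor in which $e$ is infinite, and $Y_0\cong N_1$.

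Next write $B_2=Z_0\subseteq\dots\subseteq Z_n=X_2$ with $Z_k=Z_{k-1}\langle V_k\rangle$, and put $Y_k=(X_1\oplus Z_k)\langle W_1\rangle$. The family $V_k$ is free over $X_1\oplus Z_{k-1}$, and this algebra contains the ends of $W_1$. Lemma 1.2(i) lets us exchange the order of the two families, so $Y_k=Y_{k-1}\langle V_k\rangle$. Finally, $Y=Y_n\langle W_2\rangle$. Since $N_1$ is absorbing, each of $Y_1,\dots,Y_n,Y$ is isomorphic to $N_1$. ∎

**Corollary 2.4.** *Let $N\oplus K$ be elementary, with $N$ absorbing and $K$ atomic or zero. Then $eNe\cong L(F_\infty)$, up to normalization of the trace, for every nonzero projection $e\in N$ of finite trace.*

*Proof.* Let $H=B(\ell^2)$, with matrix units $(\varepsilon_{ij})$ and trace normalized by $\tau(\varepsilon_{11})=\tau(e)$. Let $L=H\langle u_1,u_2,\dots\rangle$, where $u_n$ is a loop at $\varepsilon_{11}+\dots+\varepsilon_{nn}$. Then $L$ is elementary. It is also absorbing: apply Proposition 2.2 to the diffuse algebra $Q=H\langle u_1\rangle\cong L(\mathbb Z)\otimes B(\ell^2)$, with $z=1$, a single vertex and the edges $u_2,u_3,\dots$. By Proposition 2.3, $N\cong L$, so $eNe\cong\varepsilon_{11}L\varepsilon_{11}$.

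This corner is generated by the algebras $L_n=\varepsilon_{11}H\langle u_n\rangle\varepsilon_{11}$. By Lemma 1.2(iii) and (C), $L_n\cong L(F_{n^2})$. A centered element of $L_n$ is killed by $E_H$, so it lies in the weakly closed span of the reduced words in $u_n$. A product of such words, with neighbouring indices distinct, is again reduced. Hence the $L_n$ are free, and
$$\varepsilon_{11}L\varepsilon_{11}\cong\mathop{*}_{n\ge1}L(F_{n^2})=L(F_\infty).\qquad∎$$

## 3. Free products of finite dimensional algebras.

We return to the setting of Theorem 1. The elements of *degree* $\lambda>0$ are those of
$$\mathcal M(\lambda)=\{x\in\mathcal M\mid\sigma_t^\phi(x)=\lambda^{it}x\ \ \forall t\}=\{x\in\mathcal M\mid\phi(xx')=\lambda\phi(x'x)\ \ \forall x'\in\mathcal M\}.$$
Thus $\mathcal M(1)$ is the centralizer $\mathcal M_\phi$. By (D), $e_{ij}$ has degree $\beta_i/\beta_j$, and these ratios generate $\Gamma\neq\{1\}$.

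A *monomial* is a product of matrix units from $A_1$ and $A_2$. The monomials span a weakly dense $*$-subalgebra, and each has a degree in $\Gamma$. So $\Delta_\phi$ is diagonalizable with eigenvalues in $\Gamma$. Different degrees are orthogonal in $L^2(\mathcal M,\phi)$, so the monomials of degree $\lambda$ span an $L^2$-dense subspace of $\mathcal M(\lambda)$.

Let $C_\iota\subseteq A_\iota$ be the span of the diagonal matrix units, and let $P=W^*(C_1\cup C_2)\subseteq\mathcal M_\phi$. Let $y\in P$ be as in (A), so that $Py$ is diffuse. We note that
$$py\text{ has central support }y\text{ in }P,\text{ for each minimal projection }p\text{ of }C_1\text{ or }C_2.\tag{3}$$
This is clear when both algebras have dimension two. Otherwise $Py$ is a factor and we only need $py\neq0$. If $py=0$, then $p$ would commute with the other algebra, whereas nontrivial free projections never commute.

Let $V_0$ consist of the matrix units $e_{j1}$, $j\ge2$, of all simple summands of $A_1$ and $A_2$. Define reduced words in $V_0$ over $P$ as in Definition 1.1, with $\phi$ in place of $\tau$.

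**Lemma 3.1.** *The state $\phi$ vanishes on every reduced word in $V_0$ over $P$.*

*Proof.* As in §1, we may take the coefficients in the span of $1$ and the alternating products of centered elements of $C_1$ and $C_2$. The ends of a letter from $A_\iota$ are minimal in $C_\iota$, so an element of $C_\iota$ next to that letter can be replaced by a scalar. The word is thus a linear combination of words in which each coefficient is either $1$, or an alternating product whose outer factors come from the algebra opposite to the adjacent letter.

Suppose $w_{k+1}=w_k^*$. By freeness, $\phi(w_k^*w_kx)=0$ for every coefficient $x$ of the second kind in position $k$. Since the original word is reduced, the coefficient $1$ does not occur in that position.

Now consider a maximal run of letters from one $A_\iota$ separated by coefficients $1$. No letter in the run is followed by its adjoint. So the only nonzero products of two successive letters are $e_{j1}e_{1l}=e_{jl}$ with $j\ne l$, and every product of three is zero. The run therefore multiplies to zero or to an off-diagonal matrix unit, which is centered. Hence the word is zero or an alternating product of centered elements of $A_1$ and $A_2$. ∎

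Let $c$ be the central support of $y$ in $\mathcal M$, and put $\mathcal M_0=\mathcal Mc$.

**Proposition 3.2.** *$\mathcal M(1-c)$ is the algebra $D$ described in the introduction.*

*Proof.* Fix a pair $\mathbb Cp$, $M_m(\mathbb C)$, say with $p\in A_1$. The projections $f_i=e_{1i}(p\wedge e_{ii})e_{i1}$ lie in $e_{11}\mathcal M_\phi e_{11}$, which has the tracial state $\phi/\beta_1$. By (A), their traces are $(1-(1-\alpha)/\beta_i)_+$. They are free by Lemma 3.1, because an alternating product of centered elements of the algebras $e_{1i}Pe_{i1}$, not lying in $P$, is a reduced word. Applying the formula for two free projections repeatedly, we find that $f=\bigwedge f_i$ has trace $\theta_+$.

A projection under the unit of $M_m(\mathbb C)$ commutes with $M_m(\mathbb C)$ exactly when it has the form $\sum_ie_{i1}f'e_{1i}$ for a projection $f'\le e_{11}$. It lies under $p$ exactly when $f'\le f$. So
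$$d=\sum_ie_{i1}fe_{1i}$$
is the largest such projection under $p$. It commutes with $A_2$. It also commutes with $A_1$, since $p$ is minimal and central there. Thus $d$ is central in $\mathcal M$, and $\mathcal Md=M_m(\mathbb C)d$ has matrix units $e_{i1}fe_{1j}$ and weights $\theta_+\beta_i$.

Since $Py$ is diffuse and $\mathcal Md$ is finite dimensional, $dy=0$, so $d\le1-c$. The projections $d$ of different pairs are orthogonal, because each lies under the units of both its summands.

It remains to show that these projections add up to $1-c$. Assume $c\ne1$. Among the minimal projections of $C_1$ and $C_2$, let $p$ have the largest weight, say $p\in C_1$. If $p'\ne p$ is minimal in $C_1$ and $q$ is minimal in $C_2$, then
$$\phi(p')+\phi(q)\le\phi(p')+\phi(p)\le1,$$
so $p'\wedge q=0$. By (A), $1-c\le1-y\le p$.

A nonzero central projection of $\mathcal M$ cannot lie under $p$ if $p$ is equivalent to a projection orthogonal to $p$. Hence $\mathbb Cp$ is a summand of $A_1$. For each simple summand of $A_2$, the product of its unit with $1-c$ commutes with that summand and lies under $p$. It therefore lies under the corresponding $d$. Summing over the summands of $A_2$ finishes the proof. ∎

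We now form the core. Let $(\varepsilon_{\gamma,\delta})$ be the matrix units of $B(\ell^2\Gamma)$, and set
$$X=\{x\in\mathcal M\otimes B(\ell^2\Gamma)\mid x_{\gamma,\delta}\in\mathcal M(\delta/\gamma)\ \ \forall\gamma,\delta\},\qquad\tau(x)=\sum_{\gamma\in\Gamma}\gamma\,\phi(x_{\gamma,\gamma}).$$
This is a von Neumann algebra, being the fixed point algebra of $\sigma_t^\phi\otimes\operatorname{Ad}\operatorname{diag}(\gamma^{it})$. The normal, faithful, semifinite weight $\tau$ is a trace, because $\gamma\,\phi(x_{\gamma,\delta}x_{\gamma,\delta}^*)=\delta\,\phi(x_{\gamma,\delta}^*x_{\gamma,\delta})$. The corner of $X$ at $1\otimes\varepsilon_{1,1}$ is $\mathcal M_\phi$.

**Proposition 3.3.** *The algebra $X$ is elementary, $N=X(c\otimes1)$ is an absorbing factor, and $X((1-c)\otimes1)$ is atomic or zero.*

*Proof.* Let $Q=P\otimes\ell^\infty(\Gamma)\subseteq X$. Let $V$ consist of the arrows $v\otimes\varepsilon_{\gamma,\lambda\gamma}$, where $v\in V_0$, $\lambda$ is the degree of $v$, and $\gamma\in\Gamma$.

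A word in $V$ over $Q$ is zero or has the form $x\otimes\varepsilon_{\gamma,\delta}$, with $x$ a word in $V_0$ over $P$. If two successive letters of $x$ are adjoint, then so are the corresponding letters from $V$, since their indices must match. So $x$ is reduced whenever the original word is, and $V$ is free over $Q$ by Lemma 3.1.

The algebra $Q\langle V\rangle$ contains $x\otimes\varepsilon_{\gamma,\delta}$ for every monomial $x$ of degree $\delta/\gamma$. These elements span a dense subspace of $L^2(X)$, so $X=Q\langle V\rangle$.

By (A), (B) and Lemma 1.2(iii), $Py$ is either $M_2(\mathbb C)$ with one loop at a minimal projection, or a finite dimensional abelian algebra with finitely many loops at its unit. So $Q$, being a direct sum of copies of $P$, is an arrow extension of an atomic algebra. Hence $X$ is elementary.

We apply Proposition 2.2 with $G=\Gamma$ and $z_\gamma=y\otimes\varepsilon_{\gamma,\gamma}$, regarding $v\otimes\varepsilon_{\gamma,\lambda\gamma}$ as an edge from $\lambda\gamma$ to $\gamma$. Condition (a) is (3). Condition (b) holds because the degrees of the elements of $V_0$ generate $\Gamma$ and $V_0\ne\emptyset$. For fixed $v$, the number $m(v\otimes\varepsilon_{\gamma,\lambda\gamma})$ is a positive constant times $\gamma$. This gives (c), since $\Gamma$ is unbounded.

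The central support of $z=y\otimes1$ in $X$ is at most $c\otimes1$. It dominates the range of $(x\otimes\varepsilon_{\gamma,\lambda\gamma})z$ for every monomial $x$ of degree $\lambda$ and every $\gamma$. The ranges of the elements $xy$ have supremum $c$, so the central support equals $c\otimes1$. Thus $N$ is an absorbing factor.

Finally, the projections $(1-c)\otimes\varepsilon_{\gamma,\gamma}$ add up to $(1-c)\otimes1$, and their corners are finite dimensional by Proposition 3.2. So $X((1-c)\otimes1)$ is atomic or zero. ∎

*Proof of Theorem 1.* Proposition 3.2 gives $\mathcal M=\mathcal M_0\oplus D$. The centralizer $\mathcal M_\phi c$ of $\phi_0$ is the corner of $N$ at $c\otimes\varepsilon_{1,1}$. By Proposition 3.3 and Corollary 2.4, it is isomorphic to $L(F_\infty)$. It contains the center of $\mathcal M_0$, so $\mathcal M_0$ is a factor.

Since $c$ is central, $\Delta_{\phi_0}$ is a direct summand of $\Delta_\phi$. It is therefore diagonalizable, with eigenvalues in $\Gamma$. For $\lambda\in\Gamma$, factoriality of $N$ gives $(c\otimes\varepsilon_{1,1})N(c\otimes\varepsilon_{\lambda,\lambda})\ne0$, that is, $\mathcal M(\lambda)c\ne0$. So $\phi_0$ is almost periodic and the point spectrum of $\Delta_{\phi_0}$ is exactly $\Gamma$.

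By (E), $S(\mathcal M_0)$ is the closure of $\Gamma$ in $[0,\infty)$. This is $\{0\}\cup\lambda^{\mathbb Z}$ if $\Gamma=\lambda^{\mathbb Z}$, and $[0,\infty)$ otherwise. The type of $\mathcal M_0$ is therefore as stated. ∎

## 4. Questions.

**Question 4.1.** Can the arguments of §2 be carried out in $\mathcal M$ itself, using arrows whose ends have different weights? This might give a short proof of the theorem of Hartglass and Nelson [2021], by which $\mathcal M_0$ depends only on $\Gamma$.

**Question 4.2.** Ueda [2016] obtains the centralizer $L(F_\infty)$ for hyperfinite algebras with almost periodic states. Is there a version of Proposition 2.2 that covers this case as well?

## References.

Barnett, L. [1995], Free product von Neumann algebras of type III, *Proc. Amer. Math. Soc.* **123**, 543–553.

Connes, A. [1973], Une classification des facteurs de type III, *Ann. Sci. École Norm. Sup.* **6**, 133–252.

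Connes, A. [1974], Almost periodic states and factors of type III$_1$, *J. Funct. Anal.* **16**, 415–445.

Dykema, K. [1993(a)], On certain free product factors via an extended matrix model, *J. Funct. Anal.* **112**, 31–60.

Dykema, K. [1993(b)], Free products of hyperfinite von Neumann algebras and free dimension, *Duke Math. J.* **69**, 97–119.

Dykema, K. [1994], Factoriality and Connes' invariant $T(\mathcal M)$ for free products of von Neumann algebras, *J. reine angew. Math.* **450**, 159–180.

Dykema, K. [1997], Free products of finite dimensional and other von Neumann algebras with respect to non-tracial states, *Fields Inst. Commun.* **12**, 41–88; arXiv:funct-an/9601003.

Dykema, K. and Rădulescu, F. [2000], Compressions of free products of von Neumann algebras, *Math. Ann.* **316**, 61–82.

Garcia Guinto, A., Giritlioglu, F. E., Kumar R., R., Lee, Y. and Nelson, B. [2026], Irreducibility and weak spectral gap in free product von Neumann algebras, arXiv:2608.21270.

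Hartglass, M. and Nelson, B. [2021], Free products of finite-dimensional and other von Neumann algebras in terms of free Araki–Woods factors, *Adv. Math.* **382**; arXiv:1810.01924.

Houdayer, C. [2007], On some free products of von Neumann algebras which are free Araki–Woods factors, *Int. Math. Res. Not.*

OpenAI [2026], An isomorphism of the free group factors, preprint, github.com/openai/math.

Pełczyński, A. [1960], Projections in certain Banach spaces, *Studia Math.* **19**, 209–228.

Popa, S. [1983], Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras, *J. Operator Theory* **9**, 253–268.

Rădulescu, F. [1995], A type III$_\lambda$ factor with core isomorphic to the von Neumann algebra of a free group, tensor $B(H)$, *Astérisque* **232**, 203–209.

Redelmeier, D. [2012], The amalgamated free product of semifinite hyperfinite von Neumann algebras over atomic type I subalgebras, arXiv:1207.1117.

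Shlyakhtenko, D. [1997], Free quasi-free states, *Pacific J. Math.* **177**, 329–368.

Ueda, Y. [1999], Amalgamated free product over Cartan subalgebra, *Pacific J. Math.* **191**, 359–392.

Ueda, Y. [2005], HNN extensions of von Neumann algebras, *J. Funct. Anal.* **225**, 383–426.

Ueda, Y. [2011(a)], Factoriality, type classification and fullness for free product von Neumann algebras, *Adv. Math.* **228**, 2647–2671.

Ueda, Y. [2011(b)], On type III$_1$ factors arising as free products, *Math. Res. Lett.* **18**, 909–920.

Ueda, Y. [2016], Discrete cores of type III free product factors, *Amer. J. Math.* **138**, 367–394; arXiv:1207.6838.
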